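# Locally private estimation over arbitrary convex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Jordan and Wainwright determined the locally private minimax rates of two convex models, the simplex and the Sobolev ball. We give formulas that apply to every compact convex model. When the loss is the maximum error over a set $Q$ of linear queries, we determine the sample complexity within a factor $O(\log 2|Q|)$, at a constant-factor change in accuracy, for non-interactive, sequential and fully interactive protocols. Allowing interaction exchanges an infimum and a supremum in the formula. For an arbitrary norm loss we determine the non-interactive risk within a subpolynomial factor, and within a polylogarithmic factor for Hilbert norms. Binary randomized response attains all the upper bounds.

As consequences, we characterize interactive query release and agnostic learning by a sandwiching factorization norm. We also show that interaction gives an exponential saving for releasing linear queries, already for halfplanes. Finally, we show that fully interactive local privacy is polynomially equivalent to the statistical query model for data of polynomial bit length.

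## 1. Introduction

### 1.1 Setting

The *model* $K$ is a nonempty convex set of probability measures on a measurable space $\mathcal X$, compact in total variation. The *loss* is a seminorm $\|\cdot\|$ such that $\|P-P'\|$ is continuous on $K\times K$. It is a *workload loss* if
$$\|P-P'\|=\max_{q\in Q}|q(P)-q(P')|$$
for a finite nonempty set $Q$ of continuous affine functions on $K$.

Each of $n$ users holds an independent sample from an unknown $P\in K$. A *fully interactive* protocol is an almost surely terminating public conversation in which users may speak any number of times. Messages and public coins are discrete. The protocol is *$\varepsilon$-locally private* if changing one user's datum changes the probability of each complete transcript by a factor of at most $e^\varepsilon$. It is *sequential* if each user speaks once. It is *non-interactive* if, in addition, each message is generated from only its sender's datum and an initial public coin.

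Throughout, $0<\varepsilon\le1$ and
$$N=n\varepsilon^2 .$$
The letters $c,C$ denote positive universal constants. Write $R_{\rm full}\le R_{\rm seq}\le R_{\rm non}$ for the minimax risk $\inf\sup_{P\in K}\mathbb E\|\hat P-P\|$ over the three classes of private protocols. We require $\hat P\in K$, which changes the risk by at most a factor of two.

A *question* is a measurable function $f:\mathcal X\to[-1,1]$. Its *randomized response* [28] is a sign $Y$ with $\mathbb E[Y\mid x]=\kappa f(x)$, where $\kappa=\tanh(\varepsilon/2)\ge\varepsilon/3$. This response is $\varepsilon$-locally private. A *design* $\mu$ is a countably supported distribution on questions. For a signed measure $v$, write $vf=\int f\,dv$ and
$$|v|_\mu^2=\mathbb E_{f\sim\mu}(vf)^2 .$$
This is a Hilbert seminorm, and $|P-P'|_\mu\le2$ for probability measures $P,P'$.

### 1.2 Previous results

Without privacy, metric entropy determines minimax rates in great generality (Le Cam, Birgé, Yang–Barron [29]; see also [26]). Duchi, Jordan and Wainwright [11] solved two private problems by carefully chosen packings, and did not expect a comparable theory based on global entropy. The best general results known to me are the following.

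- **One functional.** Rohde and Steinberger [27] characterized the rate for a single linear functional over a convex model.
- **Non-interactive workloads.** For the model of all distributions on a finite set, Edmonds, Nikolov and Ullman [14] characterized query release by the approximate $\gamma_2$ norm. They lose $\log|Q|$ in sample size and $\log(1/\delta)$ in the accuracy $\delta$. Edmonds, Nikolov and Pitassi [15] did the same for agnostic learning.
- **Sequential protocols.** The equivalence with statistical queries [22], combined with [16], loses polynomial factors. The geometric bounds of [4] lose powers of $1/\delta$. The decision-estimation bounds of Chen and Rakhlin [8] differ in sample size by an entropy of the model or of the decision space. That entropy can be polynomial in $1/\delta$ even for threshold queries.
- **Full interaction.** Lower bounds are known for particular problems [12, 20, 24]. Joseph, Mao and Roth [21] separated this model exponentially from the sequential one, and asked what can be learned in it.

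### 1.3 Results

For $D\in K$, a design $\mu$ and $r>0$, put
$$\omega(D,\mu,r)=\max\{\|P-D\|:\ P\in K,\ |P-D|_\mu\le r\},$$
$$\Omega_{\rm loc}(r)=\sup_D\inf_\mu\omega(D,\mu,r),\qquad \Omega_{\rm glob}(r)=\inf_\mu\sup_D\omega(D,\mu,r).$$

**Theorem 1 (workload losses).** For every model and every workload loss, with $L=\log(2|Q|)$,
$$c\,\Omega_{\rm loc}\big(\sqrt{1/N}\big)\le R_{\rm full}\le R_{\rm seq}\le C\,\Omega_{\rm loc}\big(\sqrt{L/N}\big),$$
$$c\,\Omega_{\rm glob}\big(\sqrt{1/N}\big)\le R_{\rm non}\le C\,\Omega_{\rm glob}\big(\sqrt{L/N}\big).$$
The lower bounds hold for every loss.

The quantity $\Omega_{\rm loc}$ is a form of the decision-estimation coefficient of [8], where a sequential lower bound of this type is proved. The main new point is the upper bound: the gap does not depend on the model, the domain or the accuracy.

For general losses, let $\Delta_\mu(N)$ be the supremum of all $\delta$ for which some finite $S\subset K$ with $|S|\ge2$ satisfies
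$$\|P-P'\|\ge\delta\quad\text{and}\quad N|P-P'|_\mu^2\le\log|S|\qquad\text{for all distinct }P,P'\in S.$$
Take $\sup\emptyset=0$, and put $\Delta(N)=\inf_\mu\Delta_\mu(N)$.

**Theorem 2 (every norm).** For every model, every loss and $N\ge2$,
$$c\,\Delta(N)\le R_{\rm non}\le e^{C\sqrt{\log N}}\,\Delta(N).$$
For a Hilbert seminorm, the upper bound improves to $C(\log N)^{5/2}\Delta(N)$.

Thus the local packing method of [11], applied against each design, always gives the correct non-interactive exponent.

Next let $\mathcal X$ be finite and let $K$ contain all distributions on it. Let $Q\subset\{\pm1\}^{\mathcal X}$ have at least two elements, not all of them constant. Set $q(P)=Pq$ and $W(q,x)=q(x)$. Recall that $\gamma_2(M)$ is the least $\gamma$ for which $M(q,x)=\langle a_q,b_x\rangle$ with Euclidean norms $|a_q|\le\gamma$ and $|b_x|\le1$. Define the *sandwiching norm*
$$s(\delta)=\sup_{D\in K}\ \inf\Big\{\max_\pm\gamma_2(W^\pm):\ W^-\le W\le W^+,\ \ (W^+-W^-)D\le\delta\Big\},$$
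where all inequalities are entrywise. Put $\varphi(r)=\inf_{\delta\ge0}\{\delta+r\,s(\delta)\}$.

In *agnostic learning*, the data follow an arbitrary law on $\mathcal X\times\{\pm1\}$. The output is any classifier, and the loss is the positive part of its excess error over the best member of $Q$.

**Theorem 3 (query release and agnostic learning).** For both tasks and $N\ge1$,
$$c\,\varphi\big(\sqrt{1/N}\big)\le R_{\rm full}\le R_{\rm seq}\le C\,\varphi\big(\sqrt{L/N}\big).$$

So the interactive sample complexity of both tasks at small accuracy $\delta$ is $s(\Theta(\delta))^2/(\varepsilon^2\delta^2)$, within a factor $O(L)$.

**Theorem 4 (halfspaces).** Fix $d\ge2$. Let $Q$ consist of all halfspaces on $\{1,\dots,m\}^d$, where $m\ge8d$. Let $0<\delta\le\delta_0(d)$ and $k=\min(m,1/\delta)$. Up to constants depending on $d$, the number of users required to release $Q$ with risk $\delta$ obeys these bounds.

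| Protocols | Necessary | Sufficient |
|---|---|---|
| Non-interactive | $m^{d-1}/(\varepsilon^2\delta^2)$ | $m^{d-1}\log^3m/(\varepsilon^2\delta^2)$ |
| Sequential or fully interactive | $k^{d-1}/(\varepsilon^2\delta^2)$ | $k^{d-1}\log^2k\,\log m/(\varepsilon^2\delta^2)$ |

The second row also holds for agnostic learning.

For halfplanes with $b$-bit coordinates and fixed $\varepsilon,\delta$, this is $O(b)$ users with interaction and $\Omega(2^b)$ without. Exponential separations were known for other tasks, such as realizable learning [9, 22], and a logarithmic one for quantiles [1]. To my knowledge, this is the first exponential separation for releasing linear queries. It shows that the characterization in [14] does not extend to interactive protocols. A non-interactive lower bound $m^{\Omega(1)}$ can also be obtained from [14] and the discrepancy bound in [19].

**Theorem 5 (simulation).** Let $\mathcal X$ be finite and $0<\beta<1$. For every fully interactive $\varepsilon$-locally private protocol with $n$ users, there is a sequential one with
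$$\big\lceil Cn^2\varepsilon^2\beta^{-4}\log|\mathcal X|\big\rceil$$
users that, for every data distribution, outputs a sample within total variation $\beta$ of the original transcript law.

Theorem 5 applies to every statistical task, convex or not. With [22], it answers the question of [21] for data of polynomial bit length. Polynomially many fully interactive users can learn exactly what polynomially many statistical queries of inverse-polynomial tolerance can learn.

**Scope.** These results concern sample complexity, not running time. For losses such as $L^2$ I do not determine the interactive risk of a general model. Theorems 1 and 2 only bound it from below and above.

### 1.4 Two elementary facts

Moving $P$ toward $D$ along a segment gives
$$\|P-D\|\le\omega(D,\mu,r)\max\{1,|P-D|_\mu/r\}.\tag{1}$$
In particular, $\omega(D,\mu,\tau r)\ge\tau\,\omega(D,\mu,r)$ for $0<\tau\le1$.

We also use Le Cam's two-point bound. Suppose two transcript laws are within total variation $1/2$, and every output has nonnegative losses under the two hypotheses that sum to at least $a$. Then the larger risk is at least $a/4$.

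## 2. Every protocol is controlled by a design

Let $\mathsf M_P$ denote the transcript law when the data have law $P$.

**Lemma 6.** For every fully interactive private protocol and every probability measure $D$, there is a design $\mu$ such that
$$\mathrm{KL}(\mathsf M_D\,\|\,\mathsf M_P)\le11N\,|P-D|_\mu^2\qquad\text{for all probability measures }P.$$
If the protocol is non-interactive, one design works for all $D$.

The proof uses the product structure of transcripts, as in [5, 12, 20]. The non-interactive part is essentially the bound of [11, 14].

*Proof.* The probability of a transcript $z$ on inputs $x_1,\dots,x_n$ factors as $k_0(z)\prod_i k_{i,z}(x_i)$. Here $k_{i,z}(x)$ is the probability that user $i$, holding $x$, sends the messages attributed to that user in $z$. Discard impossible transcripts. Privacy gives $0<k_{i,z}(x)\le e^\varepsilon k_{i,z}(x')$ for all $x,x'$. Hence
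$$f_{i,z}=\frac1{2\varepsilon}\Big(\frac{k_{i,z}}{Dk_{i,z}}-1\Big)$$
is a question. Put
$$u_i(z)=2\varepsilon(P-D)f_{i,z}=\frac{Pk_{i,z}}{Dk_{i,z}}-1\ \ge\ e^{-1}-1 .$$

Then $\mathsf M_P/\mathsf M_D=\prod_i(1+u_i)$. Also, $(1+u_i)\mathsf M_D$ is the transcript law when user $i$ draws from $P$ and all other users draw from $D$. Therefore $\mathbb E_{\mathsf M_D}u_i=0$. Since $\log(1+u)\ge u-u^2$ for $u\ge e^{-1}-1$,
$$\mathrm{KL}(\mathsf M_D\|\mathsf M_P)\le\sum_i\mathbb E_{\mathsf M_D}u_i^2=4N|P-D|_\mu^2,$$
where $\mu$ is the law of $f_{i,z}$ for uniform $i$ and $z\sim\mathsf M_D$.

For a non-interactive protocol, condition on the public coin, so that the divergence is a sum over users. Fix $x_0\in\mathcal X$. Let $k_y(x)$ be the probability that a given user sends $y$, and put $f_y=(k_y/k_y(x_0)-1)/(2\varepsilon)$. Bounding KL by $\chi^2$, this user contributes at most
$$\sum_y\frac{((P-D)k_y)^2}{Pk_y}\le4e\,\varepsilon^2\sum_yk_y(x_0)\big((P-D)f_y\big)^2 .$$
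Averaging over the user and the coin defines a design independent of $D$. Finally, $4e<11$. ∎

**Lower bounds in Theorem 1.** Fix a protocol and $D\in K$, and take $\mu$ from Lemma 6. Let $P$ attain $\omega(D,\mu,N^{-1/2}/5)$. Then $\mathrm{KL}(\mathsf M_D\|\mathsf M_P)\le11/25$, so Pinsker's inequality bounds the total variation by $1/2$. By the two-point bound and (1), the worst-case risk is at least $\omega(D,\mu,N^{-1/2})/20$.

Take the supremum over $D$. This gives the bound with $\Omega_{\rm loc}$. For a non-interactive protocol $\mu$ does not depend on $D$, which gives the bound with $\Omega_{\rm glob}$. ∎

## 3. The protocol

One procedure gives the upper bounds in Theorems 1 and 2. It uses the multiplicative update of [6]. Reweighting queries is inspired by [13], and choosing the experiment from the current weights by exploration-by-optimization [8, 23].

Let $J$ be a finite set. For each $j\in J$, fix a nonempty compact convex set $K_j\subset K$ and a continuous concave function $h_j$ on it. Fix $\bar b\ge0$ and put $\eta=\kappa^2/64\ge\varepsilon^2/576$. Start with weights $w_j=1$.

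At step $t$, let $\rho_j=w_j/\sum_iw_i$ and do the following. All choices may depend on the past.

1. Choose a design $\mu_t$.
2. Choose points $P_{j,t}\in K_j$ that jointly maximize
$$\sum_j\rho_j\Big(h_j(P_{j,t})-|P_{j,t}-D_t|_{\mu_t}^2\Big),\qquad\text{where }D_t=\sum_j\rho_jP_{j,t}.$$
Put $v_{j,t}=P_{j,t}-D_t$.
3. Choose *bonuses* $b_{j,t}\in[0,4]$ with $\sum_j\rho_jb_{j,t}\le\bar b$.
4. Draw $f_t\sim\mu_t$ and obtain a new user's randomized response $Y_t$ to $f_t$.
5. Multiply $w_j$ by $1+\xi_{j,t}$, where
$$\xi_{j,t}=2\eta\Big(b_{j,t}+(v_{j,t}f_t)\,(Y_t/\kappa-D_tf_t)\Big).$$

The output $\bar D\in K$ is the average of the $D_t$.

We have $|\xi_{j,t}|\le2\eta(4+4/\kappa)\le1/4$, so the weights stay positive. The protocol is sequential and private. If all $\mu_t$ equal a fixed design, the questions can be drawn in advance, and the protocol is non-interactive.

For the true law $P$, define
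$$G_{j,t}=|P-D_t|_{\mu_t}^2-|P-P_{j,t}|_{\mu_t}^2=2\langle v_{j,t},P-D_t\rangle_{\mu_t}-|v_{j,t}|_{\mu_t}^2 .$$

**Lemma 7.**

(a) The point $P_{j,t}$ maximizes $h_j(P')-|P'-D_t|_{\mu_t}^2$ over $P'\in K_j$. If $P\in K_j$, then
$$h_j(P)-h_j(P_{j,t})+|v_{j,t}|_{\mu_t}^2\le G_{j,t}.\tag{2}$$
If $h_j=-\theta\|\cdot-c_j\|^2$ for a Hilbert seminorm and $\theta\ge0$, one may add $\theta\|P-P_{j,t}\|^2$ to the left side of (2).

(b) For every $j$ and every number of steps $n$,
$$\mathbb E\exp\Big(\eta\sum_{t\le n}(b_{j,t}+G_{j,t})\Big)\le|J|\,e^{2\eta n\bar b}.\tag{3}$$

*Proof.* We drop the subscripts $t$ and $\mu_t$.

(a) Put $F=h_j-|\cdot-D|^2$. Suppose $F(P')>F(P_j)$ for some $P'\in K_j$. Replacing $P_j$ by $P'$ while holding $D$ fixed strictly increases the sum in step 2. Moving $D$ to the new barycenter cannot decrease that sum. This contradicts maximality.

Consequently, for $0<\tau<1$,
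$$F(P_j)\ge F\big((1-\tau)P_j+\tau P\big)\ge(1-\tau)F(P_j)+\tau F(P)+\tau(1-\tau)|P-P_j|^2 .$$
Rearranging and letting $\tau\to0$ gives $F(P)+|P-P_j|^2\le F(P_j)$, which is (2). In the Hilbert case the right side of the display gains the term $\tau(1-\tau)\theta\|P-P_j\|^2$.

(b) Since $\sum_j\rho_jv_j=0$, each step multiplies the total weight by $1+2\eta\sum_j\rho_jb_j$, whatever the response is. Every final weight is therefore at most $|J|e^{2\eta n\bar b}$.

Conditionally on the past,
$$\mathbb E\xi_j=2\eta\big(b_j+\langle v_j,P-D\rangle\big),\qquad 2\,\mathbb E\xi_j^2\le16\eta^2\Big(b_j^2+\frac{4|v_j|^2}{\kappa^2}\Big)\le\eta\big(b_j+|v_j|^2\big).$$
Using $(1+\xi)^{-1}\le1-\xi+2\xi^2$, we get
$$\mathbb E(1+\xi_j)^{-1}\le1-\eta(b_j+G_j)\le e^{-\eta(b_j+G_j)}.$$
Both $b_j$ and $G_j$ are determined by the past and by $P$. So $\exp\big(\eta\sum_t(b_{j,t}+G_{j,t})\big)$ divided by the current weight $w_j$ is a supermartingale starting at $1$. Multiplying by the deterministic bound on the final weight proves (3). ∎

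## 4. Upper bounds in Theorem 1

Let $r=\sqrt{L/N}$ and fix $A>\Omega_{\rm loc}(r)$. By (1), the diameter of $K$ is at most $A\max(1,2/r)$. If $r\ge1$, any constant estimator has risk at most $2A$. Assume from now on that $r<1$.

Let $J=\{\pm1\}\times Q$, let $K_j=K$, and let $h_{(\sigma,q)}=\sigma r^2q/A$. Define
$$\psi_j(D,\mu)=\max_{P'\in K}\Big\{h_j(P')-h_j(D)-|P'-D|_\mu^2\Big\}.$$
This function has four properties.

- It lies in $[0,2]$, by the diameter bound.
- It is convex in $\mu$, being a maximum of affine functions.
- It is continuous and concave in $D$, being a partial maximum of a continuous, jointly concave function on $K\times K$.
- For every $D$ there is a design $\mu$ with $\psi_j(D,\mu)\le r^2$ for all $j$. Indeed, if $\omega(D,\mu,r)\le A$, then (1) gives $\psi_j\le\max_{u\ge0}\{\max(r^2,ru)-u^2\}=r^2$.

Fan's minimax theorem [17] allows an infimum over a convex set to be exchanged with a maximum over a compact convex set, provided the function is convex in the first variable and concave and continuous in the second. Hence, for any probability vector $\rho$,
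$$\inf_\mu\max_D\sum_j\rho_j\psi_j(D,\mu)=\max_D\inf_\mu\sum_j\rho_j\psi_j(D,\mu)\le r^2 .\tag{4}$$
This is the key step. The definition of $\Omega_{\rm loc}$ supplies a design that handles all queries at one distribution. Equation (4) supplies a design that handles the average query at all distributions.

At step $t$, use (4) to choose $\mu_t$ with $\max_D\sum_j\rho_j\psi_j(D,\mu_t)\le\bar b:=2r^2$. Use the bonuses $b_{j,t}=\psi_j(D_t,\mu_t)$. By Lemma 7(a),
$$b_{j,t}=h_j(P_{j,t})-h_j(D_t)-|v_{j,t}|_{\mu_t}^2 .$$
Adding this to (2) gives $h_j(P)-h_j(D_t)\le b_{j,t}+G_{j,t}$.

Sum over $t$, note that $\max_j\{h_j(P)-h_j(\bar D)\}=r^2\|P-\bar D\|/A$, and sum (3) over $j$. This yields
$$\mathbb E\exp\Big(\frac{\eta nr^2}{A}\|P-\bar D\|\Big)\le|J|^2e^{4\eta nr^2}.$$
By Jensen's inequality and $\eta n\ge N/576$,
$$\mathbb E\|P-\bar D\|\le A\Big(4+\frac{2L}{\eta nr^2}\Big)\le1156\,A .$$

If $A>\Omega_{\rm glob}(r)$, a single design has $\psi_j(D,\mu)\le r^2$ for all $j$ and $D$. Using it at every step gives the same bound non-interactively. ∎

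**The logarithm is necessary.** Take all distributions on a finite set $\mathcal X$, with the point indicators as queries. The design of independent random signs has $|v|_\mu=\|v\|_2$, so $\Omega_{\rm glob}(r)\le r$. Lemma 6 and Fano's inequality, applied to the point masses, show that a small constant risk requires $N\ge c\log|\mathcal X|$, even with full interaction.

**Symmetric models.** If $K$ is symmetric about $D_0$, then $D_0+(P-D)/2\in K$ for all $P,D\in K$. Hence $\Omega_{\rm glob}\le2\Omega_{\rm loc}$. For such models interaction saves at most the factor $L$, up to a constant change in accuracy.

## 5. Proof of Theorem 2

### Lower bound

Given a non-interactive protocol, take $\mu$ from Lemma 6. Take $S$ and $\delta$ as in the definition of $\Delta_\mu(N)$, and shrink $S$ by a factor of $20$ toward a point of $K$. The new set is $\delta/20$-separated, and its transcript laws have pairwise divergence at most $\frac{11}{400}\log|S|$.

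Every test among them has average error at least $1/3$. This follows from Fano's inequality if $|S|\ge3$, and from Pinsker's inequality if $|S|=2$. The risk is therefore at least $\delta/120$.

### Upper bound

Fix a design $\mu$ and $A>\Delta_\mu(N)$. Put $B(D,T)=\{P'\in K:N|P'-D|_\mu^2\le T\}$. We need two facts, valid for all $D\in K$.

**(i)** Every point of $B(D,T)$ is within $A\max(1,\sqrt{2T})$ of $D$ in the loss. To see this, shrink the pair until $N$ times its squared $\mu$-distance is at most $1/2<\log2$, and apply the definition of $\Delta_\mu$ with $|S|=2$.

**(ii)** For $\lambda\ge1$, the set $B(D,T)$ has a $2\lambda A$-net with at most $e^{T/\lambda^2}$ points. Indeed, shrink a finite $2\lambda A$-separated subset toward $D$ by a factor of $2\lambda$. It becomes $A$-separated, with $N|P'-P''|_\mu^2\le T/\lambda^2$ for all pairs. So it has at most $e^{T/\lambda^2}$ points, and a maximal separated subset is the required net.

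Every user answers an independent question from $\mu$, so the protocol is non-interactive. The estimator processes the answers in $\ell\le n$ batches, each of size $\lfloor n/\ell\rfloor\ge n/(2\ell)$. We choose $\ell$ and $\lambda$ below. Put $a=\lambda A$ and $C_0=1152$.

After $k$ batches we maintain a center $D^{(k)}$ with the invariant
$$P\text{ is within }e_k\text{, in the loss, of some point of }B(D^{(k)},T_k).\tag{5}$$
Initially $e_0=0$, $T_0=4N$, and $D^{(0)}\in K$ is arbitrary.

Let $(c_j)_{j\in J}$ be the net of $B(D^{(k)},T_k)$ given by (ii). Under (5), some index $j$, determined by $P$ and the earlier batches, satisfies $\|P-c_j\|\le e_k+2a$. Run the procedure of Section 3 on the next batch with $\bar b=0$ and with $K_j,h_j$ as specified below. Call its output $D^{(k+1)}$.

Let $\bar P$ and $\bar G$ be the batch averages of $P_{j,t}$ and $G_{j,t}$ for this index $j$. By (3) and Markov's inequality, with conditional probability at least $1-1/N$,
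$$N\bar G\le U_k:=C_0\ell\,\big(T_k/\lambda^2+\log N\big).\tag{6}$$
We now show that (6) preserves the invariant.

*General seminorms.* Take
$$\ell=\lceil\sqrt{\log N}\rceil,\qquad \lambda^2=C_0\ell e^\ell,\qquad e_k=4(2^k-1)a.$$
Use $h_j=0$ and $K_j=\{P'\in K:\|P'-c_j\|\le e_k+2a\}$.

Both $P$ and $\bar P$ lie in $K_j$, so $\|P-\bar P\|\le2e_k+4a=e_{k+1}$. Averaging (2) and using convexity gives $|\bar P-D^{(k+1)}|_\mu^2\le\bar G$. Thus (5) holds at the next stage with
$$T_{k+1}=U_k=e^{-\ell}T_k+C_0\ell\log N.$$
Since $e^{-\ell^2}\le1/N$, we obtain $T_\ell\le4+2C_0\ell\log N$. By (i), the error of $D^{(\ell)}$ is at most
$$e_\ell+A\max(1,\sqrt{2T_\ell})\le e^{C\sqrt{\log N}}A .$$

*Hilbert seminorms.* Take
$$\ell=\lceil\log N\rceil,\qquad\lambda^2=9eC_0\ell^3,\qquad e_k=3ka.$$
Use $K_j=K$ and $h_j=-\theta\|\cdot-c_j\|^2$, where $\theta=U_k/(Na^2)$. Averaging the strengthened form of (2) gives
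$$\theta\|P-\bar P\|^2+|\bar P-D^{(k+1)}|_\mu^2\le\bar G+\theta(3k+2)^2a^2\le(3k+3)^2\,U_k/N .$$
Thus $\|P-\bar P\|\le e_{k+1}$, and (5) holds at the next stage with
$$T_{k+1}=9\ell^2U_k=T_k/e+9C_0\ell^3\log N .$$
Hence $T_\ell\le C\ell^4$. By (i), the error of $D^{(\ell)}$ is at most $3\ell\lambda A+C\ell^2A\le C\ell^{5/2}A$.

In both cases, (6) fails at some stage with probability at most $\ell/N$. By (i), the diameter of $K$ is at most $\sqrt{8N}A$. Failure therefore adds at most $C\ell A$ to the risk. ∎

## 6. Proof of Theorem 3

The comparison of $\Omega_{\rm loc}$ with $\varphi$ is a matrix analogue of the duality between fooling and sandwiching polynomials [2, 18].

### From sandwiches to designs

Let $M(q,x)=\langle a_q,b_x\rangle$ be an optimal $\gamma_2$ factorization. For a standard Gaussian vector $g$, put $f(x)=|b_x|\operatorname{sign}\langle g,b_x\rangle$. Its law $\mu$ is a finitely supported design, and $\mathbb E[\langle g,a_q\rangle f(x)]=\sqrt{2/\pi}\,M(q,x)$. By Cauchy–Schwarz,
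$$\|Mv\|_\infty\le\sqrt{\pi/2}\;\gamma_2(M)\,|v|_\mu .\tag{7}$$

A sandwich at $D$ with gap $\delta$ satisfies, for all $P$,
$$W^-(P-D)-\delta\le W(P-D)\le W^+(P-D)+\delta .$$
Mixing the designs for $W^-$ and $W^+$ equally gives $\Omega_{\rm loc}(r)\le\delta+\sqrt\pi\,r\,s(\delta)$. Hence $\Omega_{\rm loc}(r)\le2\varphi(r)$ for all $r>0$.

### From designs to sandwiches

Let $r\le1$ and $A>\Omega_{\rm loc}(r)$. Given $D$, choose $\mu$ with $\omega(D,\mu,r)\le A$. Let $b_x\in L^2(\mu)$ be the function $f\mapsto f(x)$, and put $b_P=\sum_xP(x)b_x$. By (1),
$$(P-D)q-(A/r)\,|b_P-b_D|\le A\qquad\text{for all }P\text{ and }q.$$
The bilinear minimax theorem, in the span of the $b_x$, gives vectors $a_q$ with $|a_q|\le A/r$ and $(P-D)q\le A+\langle a_q,b_P-b_D\rangle$ for all $P$. Define
$$W^+(q,x)=Dq+A+\langle a_q,b_x-b_D\rangle .$$
Taking $P$ to be a point mass shows $W^+\ge W$. Also $W^+D=WD+A$ and $\gamma_2(W^+)\le1+A+2A/r$.

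Since some query is nonconstant, (1) gives $1\le2A/r$. So $\gamma_2(W^+)\le5A/r$. The same construction for $-W$ produces $W^-$. Therefore $s(2A)\le5A/r$, and
$$\varphi(r)\le7\,\Omega_{\rm loc}(r).$$
Theorem 1 now proves the claim for query release.

### Learning: upper bound

Consider the queries $(x,y)\mapsto yq(x)$. Given a labeled distribution, take a sandwich $W^\pm$ at its $x$-marginal. Use the pair $(W^-,W^+)$ when $y=1$ and the pair $(-W^+,-W^-)$ when $y=-1$. The gap is unchanged, and the $\gamma_2$ norms at most double.

Theorem 1 thus gives $\bar D$ with expected query error at most $C\varphi(\sqrt{L/N})$. Output the member of $Q$ with least error under $\bar D$. Its excess error is at most the query error.

### Learning: lower bound

Fix a learner, a distribution $D$ on $\mathcal X$, and $q_0\in Q$. Put $r=N^{-1/2}$. Let $D^0$ be $D$ with an independent uniform label, and let $\nu$ be the design from Lemma 6 at $D^0$. Let $\mu$ be the equal mixture of three designs: $f(\cdot,1)$ with $f\sim\nu$, $f(\cdot,-1)$ with $f\sim\nu$, and the single question $q_0$. Write $\omega=\omega(D,\mu,r)$.

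Choose $P$ with $|P-D|_\mu\le r/10$ and $\|P-D\|\ge\omega/10$. For $\sigma=\pm1$, let $P^\sigma$ have a uniform label $y$, with $x\sim P$ if $y=\sigma$ and $x\sim D$ otherwise. Then
$$|P^\sigma-D^0|_\nu^2\le\tfrac34|P-D|_\mu^2 .$$
By Lemma 6 and Pinsker's inequality, each $\mathsf M_{P^\sigma}$ is within total variation $1/4$ of $\mathsf M_{D^0}$.

A classifier $h$ has error $\frac12-\frac\sigma4(P-D)h$ under $P^\sigma$. Its two excess errors therefore sum to
$$\tfrac14\Big(\max_q(P-D)q-\min_q(P-D)q\Big)\ge\tfrac14\big(\|P-D\|-|(P-D)q_0|\big)\ge\frac{\omega-2r}{40}.$$
So the learner's worst-case risk $R$ is at least $(\omega-2r)/160$.

We also have $R\ge r/40$. To see this, put all mass on a point where two members of $Q$ differ, and give the label mean $\pm r/10$. These two laws are within $r/5$ in every design seminorm, so Lemma 6 and the two-point bound apply.

Together these bounds give $\omega\le240R$. As $D$ was arbitrary, $R\ge\Omega_{\rm loc}(r)/240\ge c\,\varphi(r)$. ∎

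## 7. Proof of Theorem 4

In this section constants may depend on $d$. There are $m^{O(1)}$ distinct halfspaces on the grid, so $L=O(\log m)$. Represent each by a hyperplane that avoids the grid.

### Upper bounds

We use two geometric theorems.

- **Chazelle–Welzl [7].** Any $p$ points in $\mathbb R^d$ can be ordered so that each hyperplane strictly separates $O(p^{1-1/d})$ consecutive pairs.
- **Matoušek [25].** For $2\le p\le|S|/2$, a finite set $S\subset\mathbb R^d$ can be partitioned into at most $p$ classes of size $O(|S|/p)$, so that for each hyperplane only $O(p^{1-1/d})$ classes have points strictly on both sides.

In the order given by the first theorem, each halfspace is a disjoint union of $O(p^{1-1/d}\log2p)$ dyadic intervals. Each point lies in $O(\log2p)$ dyadic intervals. Factoring through these intervals shows that the halfspace matrix $V$ of any set of at most $p$ points has
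$$\gamma_2(V)=O\big(p^{(d-1)/(2d)}\log2p\big).\tag{8}$$
With $p=m^d$ we get $\gamma_2(W)=O(m^{(d-1)/2}\log m)$. Inequality (7) and Theorem 1 give the non-interactive upper bound. They also give the interactive one when $m\le1/\delta$.

For the remaining case, fix $D$ and an integer $p\ge2$, and take $H\ge\max(m^d,2p)$. Replace each grid point $x$ by $\max(1,\lceil HD(x)\rceil)$ distinct copies, so close to $x$ that no representing hyperplane separates them from $x$. There are between $H$ and $2H$ copies in total. Partition them by Matoušek's theorem, and define three matrices:

- $V(q,i)$ is the value of $q$ at a fixed representative of class $i$;
- $E(q,i)$ is $1$ if $q$ is nonconstant on class $i$, and $0$ otherwise;
- $\Pi(i,x)$ is the fraction of the copies of $x$ that lie in class $i$.

Put $W^\pm=(V\pm2E)\Pi$. Then $W^-\le W\le W^+$. Each copy carries mass at most $1/H$, so $(\Pi D)_i=O(1/p)$. Hence
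$$(W^+-W^-)D=4E\Pi D=O(p^{-1/d}).$$

Multiplication by $\Pi$ averages columns and does not increase $\gamma_2$. Moreover, $\gamma_2(E)$ is at most the largest Euclidean row norm of $E$, which is $O(p^{(d-1)/(2d)})$. Using (8) with $p\asymp\delta^{-d}$ gives
$$s(\delta)=O\big(\delta^{-(d-1)/2}\log(1/\delta)\big).$$
Theorem 3 completes the upper bounds.

### Lower bounds

Identify the grid with the centers of the $m^d$ equal subcubes of $[0,1]^d$. Transfer measures from the cube to the grid by rounding. Let $1/m\le w\le1/(8d)$, and define
$$\chi=2^{-d}\sum_{i=0}^d(-1)^i\binom di\mathbf 1_{[3i,\,3i+1]}.$$

Write $x=(x',x_d)$. For $\alpha\in[0,\frac1{4d}]^{d-1}$ and $\beta\in[0,\frac14]$, put $u(x)=x_d-\alpha\cdot x'-\beta$. Let $v_{\alpha,\beta}$ have density $w^{-1}\chi(u(x)/w)$ on the cube. For each $x'$, the whole support in $x_d$ lies within $[0,1]$. So the positive and negative parts of $v_{\alpha,\beta}$ each have mass $1/2$.

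Rounding changes $u$ by less than $w$. The halfspace $\{u<2w\}$ therefore separates the piece $i=0$ from all other pieces, even after rounding. Hence
$$\|v_{\alpha,\beta}\|\ge2^{-d}.$$

We next show that no question correlates with many of these measures. View a question $f$ as a step function on the cube that vanishes outside it, so that $\|f\|_{L^2}\le1$. For all $(\alpha,\beta)\in\mathbb R^{d-1}\times\mathbb R$, put
$$F(\alpha,\beta)=\int f(x)\,w^{-1}\chi(u(x)/w)\,dx.$$
The Fourier transform of $F$ in $\beta$ is $\hat f(-\xi\alpha,\xi)\,\hat\chi(-w\xi)$. Also $|\hat\chi(t)|^2\le|\sin3\pi t|^{2d}\le|3\pi t|^{d-1}$. Plancherel's theorem and the substitution $\zeta=-\xi\alpha$ give
$$\iint F^2\,d\alpha\,d\beta=\iint|\hat f(\zeta,\xi)|^2\,\frac{|\hat\chi(-w\xi)|^2}{|\xi|^{d-1}}\,d\zeta\,d\xi\le(3\pi w)^{d-1}.$$

Average over $f\sim\mu$ and restrict to the parameter box. For every design $\mu$, some $v=v_{\alpha,\beta}$ then satisfies $|v|_\mu\le Cw^{(d-1)/2}$.

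Apply (1) first with $P=2v_+$ and $D=2v_-$. Apply it again with $D$ uniform and $P=D+wv$, which is a probability measure because $|\chi|\le1$. In the second application $D$ does not depend on $\mu$. We obtain
$$\Omega_{\rm glob}(r)\ge c\min\{1,\ r\,w^{-(d-1)/2}\},\qquad\Omega_{\rm loc}(r)\ge c\min\{w,\ r\,w^{-(d-1)/2}\}.$$

Take $w=1/m$ in the first bound. In the second take $w=\max(1/m,C'\delta)$, with $C'$ large and $\delta_0$ small enough that $w\le1/(8d)$. By Theorem 1, risk at most $\delta$ forces $N\ge c\,m^{d-1}/\delta^2$ without interaction, and $N\ge c\,k^{d-1}/\delta^2$ with it. The learning bound follows in the same way from Section 6. ∎

## 8. Proof of Theorem 5

We learn a synthetic distribution by multiplicative weights, in the spirit of [3, 16], and run the original protocol on it. Assume $|\mathcal X|\ge2$, as otherwise there is nothing to prove. For each distribution $D$, let $\mu_D$ be the design from Lemma 6.

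Start with $D_1$ uniform. At step $t\le T$, draw $f_t\sim\mu_{D_t}$ and obtain a new user's randomized response $Y_t$. Set
$$g_t=(Y_t/\kappa-D_tf_t)\,f_t,\qquad D_{t+1}(x)\propto D_t(x)\,e^{\tau g_t(x)}.$$
We have $|g_t|\le6/\varepsilon$. With $\tau=(\varepsilon/6)\sqrt{2\log|\mathcal X|/T}$, the regret bound for exponential weights [10, Theorem 2.2] gives, on every sample path,
$$\sum_{t\le T}(P-D_t)g_t\le\frac6\varepsilon\sqrt{2T\log|\mathcal X|}.$$

Conditionally on the past, the $t$-th term has mean $|P-D_t|_{\mu_{D_t}}^2$. Lemma 6 therefore yields
$$\frac1T\sum_{t\le T}\mathbb E\,\mathrm{KL}(\mathsf M_{D_t}\|\mathsf M_P)\le66\,n\varepsilon\sqrt{\frac{2\log|\mathcal X|}T}.$$
The right side is at most $2\beta^2$ once $T\ge2178\,n^2\varepsilon^2\beta^{-4}\log|\mathcal X|$.

Choose $t$ uniformly, draw $n$ synthetic data points from $D_t$, and run the original protocol on them. This uses no further real data. By Pinsker's and Jensen's inequalities, the resulting transcript law is within total variation $\beta$ of $\mathsf M_P$. ∎
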